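# Sharp Fourier limit and uniform second-order accuracy for the heat-GLM scheme without prepared data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dhaouadi, Río-Martín and Dumbser proved that the Fourier residual of their structure-preserving scheme is $O(c_0^{-\min(2,1+m)})$ if $\|\operatorname{div}_hJ^0\|=O(c_0^{-m})$ with $m>-1$. Their proof fixes the mesh, the time step and the step number. We make this estimate uniform and show that its exponent is exact. We then show that a five-point time average of the iterates, which solves the same scheme, has the better exponent $\min(2,3+m)$. At positive times this rate holds for the solution itself, uniformly in the mesh and the time step, with no extra smoothness. For smooth but unprepared data, all four averaged fields are second-order accurate in space and time, uniformly in $c_0$.

## 1. Setting and known results

The heat-GLM system is

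$$
\begin{aligned}
&T_t+c_0\nabla\cdot J=0, && J_t+c_0\nabla T+c_h\nabla\times\psi=-J/\tau,\\
&\psi_t-c_h\nabla\times J+c_h\nabla\varphi=0, && \varphi_t+c_h\nabla\cdot\psi=0,
\end{aligned}\tag{1}
$$

with $c_0,\kappa>0$, $c_h\ge0$ and $\tau=\kappa/c_0^2$.

Let $X_0\xrightarrow{G}X_1\xrightarrow{K}X_2\xrightarrow{D}X_3$ be linear maps between finite-dimensional real Hilbert spaces, with $KG=0$ and $DK=0$. For the periodic staggered grids of [1], take $G=\nabla_c^p$, $K=\nabla_p^c\times$ and $D=\nabla_c^p\cdot$, with volume-weighted inner products. The discrete Gauss theorem of [1] identifies the adjoints; in particular $G^*=-\operatorname{div}_h$. For $U=(T,J,\psi,\varphi)$ put

$$
SU=c_h(0,\,-K^*\psi,\,KJ+D^*\varphi,\,-D\psi),\qquad
MU=(c_0G^*J,\,-c_0GT-J/\tau,\,0,\,0)+SU .
$$

Then $\langle MU,U\rangle=-\|J\|^2/\tau$. With time step $k$ and $t_n=nk$, the scheme of [1] is

$$
U^{n+1}-U^n=kMU^{n+1/2},\qquad U^{n+1/2}=\tfrac12(U^n+U^{n+1}).\tag{2}
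$$

Let $A=\kappa G^*G=-\kappa\Delta_h$. The Fourier residual is

$$R^n=(T^{n+1}-T^n)/k+AT^{n+1/2}.$$

**The theorem to be improved** is [1, Theorem 4.1]. If

$$\|T^0\|=O(1),\qquad \|\operatorname{div}_hJ^0\|=O(c_0^{-m})\tag{3}$$

with $m>-1$, then $\|R^n\|=O(c_0^{-r})$ as $c_0\to\infty$, where $r=\min(2,1+m)$. The dependence on the mesh, $k$ and $n$ is not controlled, and no error bound for the solution is given.

**Related results.** I cite from memory and could not search the literature. I know of no later improvement of this theorem.

- In continuous time, Chill and Haraux [2], improving on Ikehata and Nishihara [3], proved the optimal $O(1/t)$ bound between solutions of $u''+u'+Au=0$ and the heat flow starting from $u(0)+u'(0)$. I borrow this shifted initial value.
- Averaging the trapezoidal rule goes back to Lindberg [4]. Starting it with backward Euler steps is due to Luskin and Rannacher [5], who treat parabolic problems. Their theory does not cover $M$, which is not uniformly sectorial.
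- Uniform error bounds for asymptotic-preserving schemes follow from the argument of Golse, Jin and Levermore [6], generally with a loss of order. In the diffusive scaling, Liu and Mieussens [7] and Jang, Li, Qiu and Xiong [8] analyse schemes of first order in time. Hu and Shu [9] prove uniform high order for IMEX-BDF schemes in the hyperbolic scaling, starting from suitably prepared data.

## 2. New results

For any sequence and $n\ge2$, define

$$\hat U^n=\tfrac1{16}\left(U^{n-2}+4U^{n-1}+6U^n+4U^{n+1}+U^{n+2}\right).$$

This only post-processes the output. By linearity $(\hat U^n)_{n\ge2}$ again solves (2), so it satisfies all the step-to-step energy identities and involutions of [1]. Its Fourier residual is $\hat R^n$.

Set $v^n=c_0G^*J^n$ and $w^n=v^n+AT^n$. Measure the data by

$$N_j=\|A^jT^0\|+\tau\|A^jv^0\|,\qquad P=\tau\left(\|v^0\|+\|AT^0\|\right).$$

Explicitly,

$$N_0=\|T^0\|+\frac{\kappa}{c_0}\|\operatorname{div}_hJ^0\|,\qquad 
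P=\frac{\kappa}{c_0}\|\operatorname{div}_hJ^0\|+\frac{\kappa^2}{c_0^2}\|\Delta_hT^0\|.$$

So $N_0$ involves only the two norms in (3). On a fixed mesh, (3) gives $P=O(c_0^{-r})$.

**Throughout, $C$ is an absolute constant.** It does not depend on the mesh, $k$, $n$, $c_0$, $c_h$, $\kappa$ or the data.

**Theorem 1 (Fourier limit).** Let $\theta^n$ solve the discrete heat equation
$$(\theta^{n+1}-\theta^n)/k+A\theta^{n+1/2}=0,\qquad\theta^0=T^0+\tau v^0.$$
For all data and all $n\ge2$:

(a) $\displaystyle\|\hat T^n-\hat\theta^n\|\le C\,\frac{\tau}{t_n}\,N_0$.

(b) $\displaystyle\|\hat R^n\|\le C\tau\min\left\{\frac{N_0}{k^2},\ \frac{N_0}{t_n^2}+N_2\right\}$.

(c) For every $k$, $n$ and $\tau\le t_n$, both bounds are attained up to an absolute factor, for a suitable mesh and datum. For fixed mesh, $\kappa$, $k$ and $n$,
$$\hat R^n=-\tau A^2\hat\theta^{n+1/2}+O(\tau^2N_0)\qquad(\tau\to0).$$

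Under (3), $\tau N_0=O(c_0^{-\min(2,3+m)})$. Thus the rate is $c_0^{-2}$ for every $m\ge-1$, and convergence extends to $m>-3$. For example, the cases $m=-\frac12,0,\frac12$ tested in [1] have rates $\frac12,1,\frac32$ there, and all have rate $2$ after averaging.

Part (a) contains no time-discretisation term. It therefore cannot be obtained by adding a consistency error to the continuous estimate of [2].

**Theorem 2 (uniform accuracy of all four fields).** Let $A_1=\kappa GG^*$ and $U_h(t)=e^{tM}U^0$. For all data and all $n\ge2$:

(a) The time error satisfies
$$\|\hat U^n-U_h(t_n)\|\le Ck^2\left(t_n^{-2}\|U^0\|+\|A^2T^0\|+\|A_1^2J^0\|+t_n\|S^3U^0\|\right).$$

(b) Take the uniform periodic Cartesian grid of [1], in two or three dimensions, with largest spacing $h$. Let $U$ solve (1) with $U(0)=U_0\in H^4$. Let $I_h$ denote sampling at the staggered points, and take $U^0=I_hU_0$. Then
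$$
\begin{aligned}
\|\hat U^n-I_hU(t_n)\|\le{}& Ck^2\left(t_n^{-2}\|U_0\|_{L^2}+\kappa^2\|U_0\|_{H^4}+c_h^3t_n\|U_0\|_{H^3}\right)\\
&+Ch^2\left(1+\sqrt{\kappa t_n}+c_ht_n\right)\|U_0\|_{H^3}.
\end{aligned}
$$

(c) The full flux obeys Fourier's law, up to an explicit cleaning term:
$$
\Big\|c_0\hat J^n+\kappa G\hat T^n+\frac{\kappa c_h}{c_0}K^*\hat\psi^n\Big\|
\le C\sqrt\kappa\,\tau\left(t_n^{-3/2}\|U^0\|+\|A^{3/2}T^0\|+\|A_1^{3/2}J^0\|+\tau^{3/2}\|S^3U^0\|\right).
$$

The right-hand sides of (a) and (b) do not contain $c_0$. No relation between $h$, $k$ and $c_0$ is assumed, and none between $J_0$ and $T_0$.

**Theorem 3 (the unaveraged iterates).** For all data:

(a) $\|T^n-\theta^n\|\le CP$ for all $n\ge0$. The same holds if $\theta^0$ is replaced by $T^0$.

(b) $\displaystyle\|R^n\|\le C\Big(\frac{\tau}{\tau+k}\|w^0\|+\tau N_2\Big)$ for all $n\ge0$.

(c) Fix the mesh, $\kappa$ and $k$. There are $\gamma_1,\gamma_2>0$ such that, for all data and all $\tau\le1$,
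$$\gamma_1P\le\sup_{n\ge0}\|R^n\|\le\gamma_2P.$$

(d) For $n\ge2$,
$$\|T^n-T_h(t_n)\|\le Ck^2\left(t_n^{-2}N_0+N_2\right)+CP\,e^{-4\tau t_n/(9k^2)}.$$
In particular, suppose $N_0+N_2=O(1)$ and $P=O(\tau^{r/2})$ with $0<r\le2$. Then at a fixed positive time the error is $O(k^r)$, uniformly in $\tau\le1$. For $-1<m\le1$, the order $r=1+m$ is attained by data satisfying (3). For $m=0$, the flux $J^n$ need not converge uniformly in $c_0$ at all.

Theorem 3(c) contains the theorem of [1], makes it uniform for all time, and proves its converse. Parts (c) and (d) also show that the rates in Theorems 1 and 2(a) fail without averaging.

## 3. Preliminary estimates

Define
$$s(z)=\frac1{1+z/2},\qquad \rho(z)=\frac{1-z/2}{1+z/2}=2s(z)-1,\qquad g_n=\rho^{\,n-2}s^4 .$$
Then
$$U^n=\rho(-kM)^nU^0,\qquad U^{n+1/2}=s(-kM)U^n,\qquad \hat U^n=g_n(-kM)U^0.$$
Thus $\hat U^n$ is also obtained by replacing the first two steps with four backward Euler half-steps, in the manner of [5]. Since $s^2-\rho=z^2s^2/4$,
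$$g_n-\rho^n=\tfrac14z^2s^2(s^2+\rho)\rho^{\,n-2}.\tag{4}$$

We use **von Neumann's inequality** [10, §IV.11]. If a matrix $Z$ satisfies $\operatorname{Re}\langle Zu,u\rangle\ge\alpha\|u\|^2$ in some inner product, and $f$ is rational and bounded on $\operatorname{Re}z\ge\alpha$, then $\|f(Z)\|\le\sup_{\operatorname{Re}z\ge\alpha}|f(z)|$ in the induced norm. In particular, $\rho(-kB)$ and $s(-kB)$ are contractions whenever $B$ is dissipative.

**Lemma 1.** Let $n\ge2$.

(i) For $\operatorname{Re}z>0$ and $0\le q\le2$, we have $|g_n(z)|\le\big(2/(n\operatorname{Re}z)\big)^q$.

(ii) For $z>0$, we have $|g_n'(z)|\le\min\{n,\,8/(nz^2)\}$. Also $|(\rho^j)'(z)|\le1/z$ for all $j\ge0$.

(iii) For $z>0$,
$$|g_n(z)-e^{-nz}|\le Cn^{-2},\qquad |\rho(z)^n-e^{-nz}|\le Cn^{-2}+e^{-4n/(9z)}.$$

*Proof.* (i) The identity $1-|\rho|^2=2|s|^2\operatorname{Re}z$ gives $|s|^2\operatorname{Re}z\le1-|\rho|$. By the binomial theorem,
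$$(\operatorname{Re}z)^2|g_n|\le(1-|\rho|)^2|\rho|^{n-2}\le\frac2{n(n-1)}\le\frac4{n^2}.\tag{5}$$
Interpolate with $|g_n|\le1$.

(ii) Since $\rho'=-s^2$ and $s'=-s^2/2$,
$$g_n'=-(n-2)s^2g_{n-1}-2sg_n,$$
where the first term is absent for $n=2$. Hence $|g_n'|\le n$. By (5), $z^2|g_n'|\le2/(n-1)+8/n^2\le8/n$. For $j\ge1$, we have $z|(\rho^j)'|\le j(1-|\rho|)|\rho|^{j-1}\le1$.

(iii) For $z\le1$, the logarithmic series gives $\rho=e^{-z-\eta}$ with $0\le\eta\le z^3$. So $|\rho^n-e^{-nz}|\le nz^3e^{-nz}\le Cn^{-2}$. By (4), $|g_n-\rho^n|\le Cz^2e^{-nz}\le Cn^{-2}$.

For $z\ge1$, both $|g_n|$ and $e^{-nz}$ are at most $4/n^2$. Moreover $|\rho|^n=(1-2zs^2)^{n/2}\le e^{-nzs^2}$, and $zs^2\ge4/(9z)$. ∎

**Lemma 2.** If $B$ is dissipative and $n\ge2$, then
$$\|\rho(-kB)^n-e^{t_nB}\|\le\frac{k^2}8\|B\|^3\int_0^{t_n}\|e^{tB}\|\,dt,\qquad
\|g_n(-kB)-\rho(-kB)^n\|\le\frac{k^2}2\|B\|^2.$$

*Proof.* For $u(t)=e^{tB}u_0$, the error formula for the trapezoidal rule gives
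$$u(t_{j+1})=\rho(-kB)u(t_j)-\tfrac12s(-kB)\int_{t_j}^{t_{j+1}}(t-t_j)(t_{j+1}-t)B^3u(t)\,dt.$$
Sum these defects, using contractivity. The second bound follows from (4). ∎

### Reduction to blocks

We have $\operatorname{ran}G\perp\operatorname{ran}K^*$ and $\operatorname{ran}K\perp\operatorname{ran}D^*$. The singular value decompositions of $G$, $K$ and $D$ therefore split the state space orthogonally into subspaces invariant under $M$ and $S$. Each pair of unit singular vectors $e,f$ with singular value $\sigma>0$ gives a plane with coordinates $u=(x,y)$:

| Block | Singular pair | Coordinates | $\omega$ |
|---|---|---|---|
| thermal | $Ge=\sigma f$ | $T=xe,\ J=yf$ | $c_0\sigma$ |
| transverse | $Ke=\sigma f$ | $\psi=xf,\ J=ye$ | $c_h\sigma$ |
| cleaning | $De=\sigma f$ | $\psi=xe,\ \varphi=yf$ | $c_h\sigma$ |

On thermal and transverse blocks, $M$ acts as
$$B=\begin{pmatrix}0&\omega\\-\omega&-1/\tau\end{pmatrix}.$$
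On cleaning blocks it acts as the same matrix without the entry $-1/\tau$. On transverse and cleaning blocks, $|S^3u|=\omega^3|u|$.

The remaining space splits into lines on which $M=0$ or, for lines in $X_1$, $M=-1/\tau$. If $c_h=0$, we split the transverse and cleaning planes into such lines too.

For a block $B$ and a vector $u=(x,y)$, write
$$\varepsilon=\tau\omega,\qquad \lambda=\tau\omega^2,\qquad v=\omega y,\qquad w=v+\lambda x,\qquad \nu=|x|+\tau|v|.$$
On a thermal block, $\lambda=\kappa\sigma^2$ is the eigenvalue of $A$ and of $A_1$. If $u$ is the component of $U^0$, then $v$ and $w$ are the coefficients of $v^0$ and $w^0$.

Blockwise bounds add in $\ell^2$. By Minkowski's inequality, the $\ell^2$ sum of $\lambda^j\nu$ over thermal blocks is at most $N_j$, and that of $\tau(|v|+\lambda|x|)$ is at most $P$.

Call a block $B$ *low* if $\varepsilon\le1/4$ and *high* otherwise.

**Lemma 3 (low blocks).** The eigenvalues $-a,-b$ of $B$ are real, and
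$$a+b=\frac1\tau,\qquad\lambda\le a\le2\lambda,\qquad\frac1{2\tau}\le b\le\frac1\tau,\qquad a-\lambda=\tau a^2,\qquad b-\lambda=\tau b^2.$$
For any function $f$, we have $\|f(-B)\|\le3\max\{|f(a)|,|f(b)|\}$. The $x$-value and the $w$-value of $f(-B)u$ are, respectively,
$$x_af(a)+x_bf(b)\qquad\text{and}\qquad-\tau a^2x_af(a)-\tau b^2x_bf(b),\tag{6}$$
where $x_a=(bx+v)/(b-a)$ and $x_b=-(ax+v)/(b-a)$. Moreover,
$$|x_a|,|x_b|\le2\nu,\qquad |x_b|\le4\tau(|v|+\lambda|x|),\qquad |x_b|\le2\tau(|w|+4\tau\lambda^2|x|).\tag{7}$$

*Proof.* The numbers $a<b$ are the roots of $\tau\mu^2-\mu+\lambda=0$. Thus $ab=\lambda/\tau=\omega^2$ and $b-a=\sqrt{1-4\varepsilon^2}/\tau\ge1/(2\tau)$. The listed relations follow.

The eigenvectors are $(1,-p)$ and $(-p,1)$, where $p=a/\omega\le2\varepsilon\le1/2$. Their matrix has singular values $1\pm p$, so its condition number is at most $3$.

An eigenvector with eigenvalue $-\mu$ has $v=-\mu x$ and $w=(\lambda-\mu)x=-\tau\mu^2x$. Solving $x_a+x_b=x$ and $-ax_a-bx_b=v$ gives (6). Finally, (7) follows from $b-a\ge1/(2\tau)$ and $ax+v=w+\tau a^2x$. ∎

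The high blocks include the point $\varepsilon=1/2$, where $B$ is not diagonalisable. We treat them with the classical modified energy for damped waves.

**Lemma 4 (high blocks).** We have $1\le16\tau\lambda$, $\omega\le4\lambda$ and $|u|\le|x|+4\tau|v|\le4\nu$. For $n\ge2$,
$$\|g_n(-kB)\|\le C\tau/t_n,\tag{8}$$
$$\|\rho(-kB)^n-e^{t_nB}\|+\|g_n(-kB)-e^{t_nB}\|\le Ck^2\lambda^2.\tag{9}$$
If $|u'|\le|u|$, then the $w$-value of $u'$ satisfies
$$|w'|\le C\tau\lambda^2\nu.\tag{10}$$

*Proof.* The first claims follow from $\tau\lambda=\varepsilon^2$, $\lambda=\varepsilon\omega$ and $\tau v=\varepsilon y$. They give
$$|w'|\le(\omega+\lambda)|u|\le20\lambda\nu\le320\tau\lambda^2\nu,$$
which is (10).

Let $\delta=1/(32\varepsilon)\le1/8$ and $|u|_*^2=x^2+y^2+2\delta xy$. Then $\frac78|u|^2\le|u|_*^2\le\frac98|u|^2$. Since $\delta|xy|\le x^2/64+y^2/4$,
$$-\tau\langle Bu,u\rangle_*=\tfrac1{32}x^2+\tfrac{31}{32}y^2+\delta xy\ge\tfrac1{64}|u|^2\ge\tfrac1{72}|u|_*^2.$$
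Von Neumann's inequality with $\alpha=k/(72\tau)$ and Lemma 1(i) with $q=1$ give (8).

The same energy inequality gives $\|e^{tB}\|\le2e^{-t/(72\tau)}$. Also $\|B\|\le\omega+1/\tau\le5\omega$. By Lemma 2, the left side of (9) is at most $Ck^2(\omega^2+\tau\omega^3)$. Finally, $\omega^2+\tau\omega^3=\omega^2+\lambda\omega\le20\lambda^2$. ∎

## 4. Proof of Theorem 1

Since $G^*K^*=0$, scheme (2) gives
$$\frac{T^{n+1}-T^n}k=v^{n+1/2},\qquad R^n=w^{n+1/2}=-\tau\,\frac{v^{n+1}-v^n}k.\tag{11}$$
The component of $T$ in $\ker G$ is constant and contributes no error or residual. So it suffices to treat one thermal block with initial value $u$.

**(a)** Put $\vartheta=x+\tau v$. On a low block,
$$\vartheta=(1-\tau a)x_a+(1-\tau b)x_b=x_a-\tau a(x_a-x_b).\tag{12}$$
By (6), the coefficient of $\hat T^n-\hat\theta^n$ is
$$x_a\,[g_n(ka)-g_n(k\lambda)]+(x_a-x_b)\,\tau a\,g_n(k\lambda)+x_b\,g_n(kb).$$
Lemma 1 gives
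$$|g_n(ka)-g_n(k\lambda)|\le\frac{8k\tau a^2}{nk^2\lambda^2}\le\frac{32\tau}{t_n},\qquad 
\tau a|g_n(k\lambda)|\le\frac{4\tau}{t_n},\qquad |g_n(kb)|\le\frac{4\tau}{t_n}.$$
By (7), the coefficient is at most $C\tau\nu/t_n$ in modulus.

On a high block, (8) bounds the coefficient of $\hat T^n$ by $C\tau\nu/t_n$. That of $\hat\theta^n$ satisfies
$$|g_n(k\lambda)\vartheta|\le\frac{2\nu}{t_n\lambda}\le\frac{32\tau\nu}{t_n}.$$
Summing over blocks proves (a).

**(b)** The coefficient of $\hat R^n$ is the $w$-value of $(sg_n)(-kB)u$. On a low block, (6), (7) and Lemma 1(i) with $q=2$ bound it by $16\tau\nu/t_n^2$. On a high block, (10) bounds it by $C\tau\lambda^2\nu$. This proves the second bound.

For the first bound, (6), (7) and Lemma 4 give $\|T^j\|\le4N_0$ for every $j$. By (11),
$$\tfrac12(R^j+R^{j+1})=-\tau\,(T^{j+2}-2T^{j+1}+T^j)/k^2.$$
The residual $\hat R^n$ is a convex combination of four such terms, with weights $\frac18(1,3,3,1)$. Hence $\|\hat R^n\|\le16\tau N_0/k^2$.

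**(c)** Let $\tau\le t_n$, and put $a=1/(4t_n)$ and $\lambda=a-\tau a^2>0$. Rescale a mesh so that $\lambda$ is an eigenvalue of $A$. In the corresponding block take $x=1$ and $v=-a$. This is an eigenvector of $B$ with eigenvalue $-a$. It has $\vartheta=\lambda/a$, $N_0\le5/4$ and $N_2\le N_0/t_n^2$.

Since $g_n(0)=1$ and $|g_n'|\le n$, we have $g_n\ge3/4$ and $(zg_n)'\ge1-2nz\ge1/2$ on $[0,ka]$. Therefore
$$\|\hat T^n-\hat\theta^n\|=\frac{ka\,g_n(ka)-k\lambda\,g_n(k\lambda)}{ka}\ge\frac{\tau a}2=\frac\tau{8t_n},$$
$$\|\hat R^n\|=\tau a^2s(ka)g_n(ka)\ge\frac\tau{32t_n^2}.$$

On a fixed mesh, all thermal blocks are low for small $\tau$. Then $a=\lambda+O(\tau)$, and $x_a=\vartheta+O(\tau\nu)$ by (12). Also $\tau b^2|(sg_n)(kb)|\le\tau b^2s(kb)^5=O(\tau^4)$. Substituting in (6) gives the expansion. ∎

## 5. Proof of Theorem 2

**(a)** We bound $g_n(-kM)-e^{t_nM}$ on each block.

- On lines and low blocks, Lemmas 1(iii) and 3 give $Cn^{-2}=Ck^2t_n^{-2}$.
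- On high thermal blocks, (9) gives $Ck^2\lambda^2$.
- On high transverse blocks and on cleaning blocks, $M$ is dissipative with norm at most $5\omega$. Lemma 2 gives $Ck^2(\omega^2+t_n\omega^3)$, and $\omega^2\le t_n^{-2}+t_n\omega^3$.

Summing over blocks proves (a).

**(b)** *Step 1: the solution operator is Lipschitz in the frequency, uniformly in $c_0$.* Let $M(\xi)$ be the Fourier symbol of the generator of (1), with $\xi_3=0$ in two dimensions. We claim that for real $\xi,\eta$,
$$\|e^{tM(\xi)}-e^{tM(\eta)}\|\le\left(\sqrt{2\kappa t}+c_ht\right)|\xi-\eta|.\tag{13}$$

Take unit vectors $V_0,W_0$, and put $V(t')=e^{t'M(\xi)}V_0$ and $W(t')=e^{(t-t')M(\eta)^*}W_0$. The Hermitian part of both $M(\xi)$ and $M(\eta)^*$ is $-1/\tau$ times the projection onto $J$. Hence $|V|,|W|\le1$, and the flux components satisfy
$$\int_0^t|J_V|^2\,dt'\le\frac\tau2,\qquad\int_0^t|J_W|^2\,dt'\le\frac\tau2.$$

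The part of $M(\xi)$ proportional to $c_h$ is linear in $\xi$ and has norm at most $c_h|\xi|$. The part proportional to $c_0$ only couples $T$ to $J$. The relaxation term cancels in $M(\xi)-M(\eta)$. So Duhamel's formula gives
$$
\begin{aligned}
|\langle(e^{tM(\xi)}-e^{tM(\eta)})V_0,W_0\rangle|
&=\Big|\int_0^t\langle(M(\xi)-M(\eta))V,W\rangle\,dt'\Big|\\
&\le|\xi-\eta|\int_0^t\left(c_0|J_V|+c_0|J_W|+c_h\right)dt'.
\end{aligned}
$$
The Cauchy–Schwarz inequality and $c_0^2\tau=\kappa$ yield (13).

*Step 2: unresolved frequencies.* Let $\Pi$ be the Fourier projection onto $|\xi|<\pi/h$. The embedding $H^2\subset C^0$, scaled to each primal or dual cell, gives
$$\|I_hf\|\le C\sum_{j=0}^2h^j\|\nabla^jf\|_{L^2}.$$
Hence $\|I_h(1-\Pi)f\|\le Ch^2\|f\|_{H^2}$.

The exact flow commutes with $\Pi$ and is a contraction in $H^2$, and $g_n(-kM)$ is a contraction. At a cost of $Ch^2\|U_0\|_{H^2}$, we may therefore assume $U_0=\Pi U_0$. On the range of $\Pi$ there is no aliasing, so $I_h$ is an $L^2$ isometry there.

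*Step 3: resolved frequencies.* On a sampled mode $e^{i\xi\cdot x}$, both discrete nabla operators of [1] act as $i\tilde\xi$, where
$$\tilde\xi_j=\frac2{h_j}\sin\frac{h_j\xi_j}2\prod_{l\ne j}\cos\frac{h_l\xi_l}2,\qquad
|\tilde\xi|\le|\xi|,\qquad|\tilde\xi-\xi|\le\frac{h^2|\xi|^3}8 .$$
Thus $M$ acts as $M(\tilde\xi)$. By (13) and Parseval's identity,
$$\|U_h(t)-I_hU(t)\|\le\frac{h^2}8\left(\sqrt{2\kappa t}+c_ht\right)\|U_0\|_{H^3}.$$
Since $|\tilde\xi|\le|\xi|$, we also have
$$\|A^2T^0\|+\|A_1^2J^0\|\le2\kappa^2\|U_0\|_{H^4},\qquad\|S^3U^0\|\le c_h^3\|U_0\|_{H^3}.$$
Part (a) now gives (b).

**(c)** The left side equals $c_0\|F(\hat U^n)\|$, where $F(U)=J+\tau c_0GT+\tau c_hK^*\psi$. On thermal and transverse blocks $F=y+\varepsilon x$. On damped lines $F=J$, and elsewhere $F=0$.

By Lemma 1(i), $|g_n(k\mu)|\le C(t_n\mu)^{-3/2}$ for $\mu>0$. On damped lines this gives the factor $C(\tau/t_n)^{3/2}$.

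On a low block, the coefficients of $u$ in the eigenbasis $(1,-p),(-p,1)$ are at most $2|u|$. The values of $F$ on these eigenvectors satisfy
$$|\varepsilon-p|=\tau a\sqrt{a/b}\le\sqrt2\,(\tau a)^{3/2},\qquad|1-\varepsilon p|\le1\le(2\tau b)^{3/2}.$$
So the block contributes at most $C(\tau/t_n)^{3/2}|u|$.

A high block contributes at most $(1+\varepsilon)|u|\le80\varepsilon^3|u|$. Use $\varepsilon^3=(\tau\lambda)^{3/2}$ on thermal blocks and $\varepsilon^3=\tau^3\omega^3$ on transverse blocks. Summing, and noting that $c_0\tau^{3/2}=\sqrt\kappa\,\tau$, proves (c). ∎

## 6. Proof of Theorem 3

Again only thermal blocks contribute.

**(a)** The two choices of $\theta^0$ give heat solutions that differ by at most $\tau\|v^0\|\le P$. So take $\theta^0=T^0$. On a low block the error is
$$x\,[\rho(ka)^n-\rho(k\lambda)^n]+x_b\,[\rho(kb)^n-\rho(ka)^n].$$
By Lemma 1(ii), the first bracket is at most $(a-\lambda)/\lambda\le4\tau\lambda$ in modulus. By (7), the second term is at most $8\tau(|v|+\lambda|x|)$. On a high block the error is at most $|u|+|x|\le32\tau\lambda|x|+4\tau|v|$. Summing proves (a).

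**(b)** On a low block $s(kb)\le4\tau/(4\tau+k)$. By (6) and (7), the coefficient of $R^n$ is at most
$$\tau a^2|x_a|+\tau b^2s(kb)|x_b|\le16\tau\lambda^2\nu+\frac{8\tau}{4\tau+k}|w|.$$
On a high block use (10).

**(c)** In this part the implied constants may depend on $A$ and $k$. The upper bound follows from (b), because $\tau\|w^0\|\le P$ and $\tau N_2=O(P)$ for $\tau\le1$.

For the lower bound let $\eta=\|R^0\|+\|R^1\|$. By (11), both $\tau v^{1/2}$ and $\tau v^{3/2}$ equal $\tau v^0+O(\eta)$. Also by (11),
$$R^1-R^0=v^{3/2}-v^{1/2}+\tfrac k2A(v^{1/2}+v^{3/2}).$$
Multiplying by $\tau$ gives $\tau Av^0=O(\eta)$. Since $v^0\in\operatorname{ran}G^*=(\ker A)^\perp$, it follows that $\tau v^0=O(\eta)$. Finally,
$$\tau AT^0=\tau R^0-\left(1+\tfrac k2A\right)\tau v^{1/2}=O(\eta).$$
Hence $P=O(\eta)$.

**(d)** On a high block, (9) gives the bound $Ck^2\lambda^2\nu$. On a low block the error is
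$$x_a\,[\rho(ka)^n-e^{-t_na}]+x_b\,[\rho(kb)^n-e^{-t_nb}].\tag{14}$$
By Lemma 2 applied to the scalar $-a$, the first bracket is at most $k^2a^2/8$ in modulus. By Lemma 1(iii) and $b\le1/\tau$, the second is at most $Cn^{-2}+e^{-4\tau t_n/(9k^2)}$. The first two bounds in (7) now give the estimate. The uniform order follows from
$$\sup_{\tau>0}\tau^{r/2}e^{-4\tau t/(9k^2)}\le C(k^2/t)^{r/2}.$$

For sharpness, fix $\kappa$ and one thermal block. Take $x=0$, $y=c_0^{-m}$, $k=1/n$ and $\tau=k^2$, and let $n\to\infty$. Then $t_n=1$, the block is eventually low, and
$$x_a=-x_b\sim\tau v\asymp k^{1+m},\qquad kb=n+O(1/n),\qquad|\rho(kb)|^n\to e^{-4},\qquad e^{-b}\to0.$$
The first bracket in (14) is $O(k^2)$. Therefore
$$\|T^n-T_h(1)\|\sim e^{-4}\tau v\asymp k^{1+m}.$$

When $x=0$, the $y$-value of $f(-B)u$ is $y\,(bf(b)-af(a))/(b-a)$. For $m=0$ this gives $\|J^n-J_h(1)\|\to e^{-4}\ne0$. ∎

## 7. Scope

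The results concern the linear system with a constant time step. Theorem 2(b) is proved for uniform periodic Cartesian grids. Every other upper bound holds for any discretisation with the adjoint structure of Section 1 and $KG=0$, $DK=0$. Theorems 1 and 3 are also uniform in $c_h$. Apart from textbook facts, the proofs use only von Neumann's inequality; references [2]–[9] are given for credit and comparison.
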